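# On adaptive gradient descent without descent for a class of nonconvex composite problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The step-size rule of Malitsky and Mishchenko uses only gradient differences, needs no linesearch, and lets the step-sizes grow geometrically. Its convergence theory has been limited to convex problems. We determine what happens without convexity. The unmodified method can fail robustly: it has an attracting nonstationary cycle on a coercive polynomial in one variable. For $\rho$-weakly convex composite problems in Hilbert spaces, a cap of order $1/\rho$ on the step-sizes restores convergence, and this order cannot be improved. The cap does not involve the Lipschitz constant of the gradient, and a self-tuning cap removes the need to know $\rho$. In both cases, the smallest squared residual is bounded by a constant divided by the sum of the step-sizes. This gives complexity $O(\varepsilon^{-2})$ under local Lipschitz continuity of the gradient and $O(\varepsilon^{-(1+\nu)/\nu})$ under local Hölder continuity. We also prove convergence of the iterates for the fixed cap under the Kurdyka–Łojasiewicz condition, and a residual rate $O(1/k)$ for the unmodified method on convex problems.

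## 1 Introduction

This paper deals with the composite problem

$$\min_{x\in H}\; F(x):=f(x)+g(x), \tag{P}$$

where $H$ is a real Hilbert space, $f$ is differentiable and possibly nonconvex, and $g$ is convex with a computable proximal operator. The standard method for (P) is the proximal gradient iteration

$$x_{k+1}=\operatorname{prox}_{\lambda_k g}\big(x_k-\lambda_k\nabla f(x_k)\big). \tag{1}$$

A constant step-size requires a global Lipschitz constant of $\nabla f$. A linesearch avoids this requirement [7], but it evaluates the objective at trial points. Malitsky and Mishchenko [10] showed that neither is needed for convex $f$ and $g=0$. Their *adaptive gradient descent without descent* (AdGD) uses

$$\lambda_k=\min\left\{\sqrt{1+\theta_{k-1}}\,\lambda_{k-1},\ \frac{\|x_k-x_{k-1}\|}{2\|\nabla f(x_k)-\nabla f(x_{k-1})\|}\right\},\qquad \theta_k=\frac{\lambda_k}{\lambda_{k-1}}, \tag{2}$$

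and converges whenever $\nabla f$ is locally Lipschitz and a minimizer exists. The theory has since been extended to larger steps and composite problems [9, 11], and to Hölder continuous gradients [12]. All these results assume convexity.

Guarantees in the nonconvex case were posed as an open problem in [10]. The question was taken up again in [11], where the authors report that nonconvex functions on which the method fails are hard to find. Varner and Patel [14] constructed a piecewise defined function on which the iterates escape to infinity. This leaves open what happens on polynomials or along bounded orbits, and for which nonconvex problems the rule can be justified.

The linesearch-free methods known for nonconvex problems restrict the adaptivity of (2). Auto-conditioned methods [8, 16] and AdaGrad-type methods [15] never increase the step-size. The closest result is due to Ye, Ma, Yang and Zhou [17], who prove complexity $O(\varepsilon^{-2})$ for a modification of (2). Their method uses function values, assumes a globally Lipschitz gradient, and replaces $\theta_{k-1}$ by a summable sequence. Consequently, the product of all step-size increases during a run is bounded in advance.

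The difficulty is that (2) does not produce a descent method. The convex proofs measure the distance to a minimizer instead, and this is of no use without convexity. We compare each iterate with its proximal point, as Davis and Drusvyatskiy [5] did for stochastic subgradient methods. The new ingredient is that the parameter of the Moreau envelope moves with the step-sizes. As for nonmonotone linesearches [2, 6], we claim a descent-type estimate only at selected iterations, and we use a one-step growth bound for the residual, cf. [2, Sect. 3.1]. Here the selected iterations are not prescribed by the algorithm. They are found by a covering argument.

### Contribution

Our results are the following.

(i) The unmodified method has an attracting cycle of period ten on a coercive polynomial in one variable.

(ii) For $\rho$-weakly convex $f$, we keep both bounds in (2) and add a cap. The cap is either a constant $\Lambda\le 1/(32\rho)$ or a self-tuning quantity that uses no problem data. We bound the smallest squared residual by a constant over $\sum_k\lambda_k$. This estimate uses no upper bound on the curvature.

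(iii) We derive worst-case complexity bounds under local Lipschitz or Hölder continuity of $\nabla f$. To our knowledge, these are the first nonconvex guarantees that keep the growth rule of (2). They need neither function values nor global smoothness.

(iv) For every constant cap $\Lambda\ge 2/\rho$, the method can cycle. Thus the order $1/\rho$ is sharp.

(v) With the constant cap, the iterates have finite length under the Kurdyka–Łojasiewicz (KL) condition.

(vi) For convex problems, the unmodified method attains the rate $O(1/k)$ for the smallest residual. The function value bounds in [10, 11] imply only $O(1/\sqrt k)$.

### Outline of the paper

Section 2 states the assumptions and the algorithm. Section 3 contains the convergence and complexity analysis. Section 4 presents the two cycles, and Section 5 treats two model problems. Two longer proofs are deferred to the Appendix.

### Notation

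The scalar product and norm of $H$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We write $[F\le c]$ for a sublevel set, and call $F$ coercive if all sublevel sets are bounded. A quotient with denominator zero is $+\infty$. Further, $\log_2^+:=\max\{\log_2,0\}$ and $F_k:=F(x_k)$.

## 2 Problem formulation and algorithm

**Assumption 1.** For problem (P):

- **A1:** $g:H\to\mathbb R\cup\{+\infty\}$ is proper, convex and lower semicontinuous, and $F_*:=\inf F>-\infty$.
- **A2:** $f:H\to\mathbb R$ is continuously Fréchet differentiable, and for some $\rho\ge0$,
$$f(z)\ge f(x)+\langle\nabla f(x),z-x\rangle-\tfrac\rho2\|z-x\|^2\qquad\text{for all }x,z\in\operatorname{dom}g .$$
- **A3:** For some $\nu\in(0,1]$, $\nabla f$ is $\nu$-Hölder continuous on every bounded subset of $\operatorname{dom} g$.

Condition A2 says that $f$ is $\rho$-weakly convex on $\operatorname{dom}g$. It holds with $\rho=L$ if $\nabla f$ is globally $L$-Lipschitz, but it restricts only the negative curvature of $f$.

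We set $\partial F:=\nabla f+\partial g$ and call $x$ stationary if $0\in\partial F(x)$. For $x,z\in\operatorname{dom}g$ and $d\in\partial F(x)$, A1–A2 give

$$F(z)\ge F(x)+\langle d,z-x\rangle-\tfrac\rho2\|z-x\|^2,\qquad \langle\nabla f(x)-\nabla f(z),x-z\rangle\ge-\rho\|x-z\|^2. \tag{3}$$

**Algorithm 1 (AdGD with a cap).** Choose $x_0\in\operatorname{dom}g$, $\lambda_0>0$ and $\theta_0\in[0,2]$, and compute $x_1$ by (1). For $k=1,2,\dots$:

1. Set $s_k=x_k-x_{k-1}$ and $y_k=\nabla f(x_k)-\nabla f(x_{k-1})$.
2. Set $\lambda_k=\min\big\{\sqrt{1+\theta_{k-1}}\,\lambda_{k-1},\ \|s_k\|/(2\|y_k\|),\ \Lambda_k\big\}$ and $\theta_k=\lambda_k/\lambda_{k-1}$.
3. Compute $x_{k+1}$ by (1).

We consider three choices of the cap.

- **C0 (no cap):** $\Lambda_k=\infty$.
- **C1 (constant cap):** $\Lambda_k=\Lambda<\infty$, where $\lambda_0\le\Lambda$ and $32\rho\Lambda\le1$.
- **C2 (self-tuning cap):** $\Lambda_k=a/\sqrt{S_k}$, where $S_k:=\sum_{j=1}^k\|s_j\|^2$ and $a>0$ is arbitrary.

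Rule C2 uses the accumulation idea of AdaGrad [15], but only as an upper bound. We will see that this bound stays away from zero. In the analysis of C2 we assume $\rho>0$, which is no restriction.

For any cap, Step 2 implies that for $k\ge1$,

$$\theta_k\le2,\qquad \lambda_{k}\theta_{k}\le\lambda_{k-1}(1+\theta_{k-1}),\qquad 2\lambda_k\|y_k\|\le\|s_k\|. \tag{4}$$

We measure stationarity by the computable residuals

$$d_0:=-s_1/\lambda_0,\qquad d_k:=y_k-s_k/\lambda_{k-1}\in\partial F(x_k)\quad(k\ge1).$$

The inclusion is the optimality condition for (1). If $g=0$, then $d_k=\nabla f(x_k)$ for all $k\ge0$. The initial data enter our estimates through

$$\Delta_0:=F_0-F_*+\lambda_0\|d_0\|^2,\qquad D_0:=(2+12\rho\lambda_0)\Delta_0 .$$

**Remark 1.** In [10], the method is started with $\theta_0=\infty$. Since $\theta_k\le\sqrt{1+\theta_{k-1}}$, we have $\theta_k\le2$ after finitely many iterations. The results for C0 and C1 apply from that point on.

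## 3 Convergence and complexity analysis

Conditions A1–A2 are in force throughout Sections 3.1–3.3.

### 3.1 General case

We begin with a weakly convex, composite version of the energy inequality in [10, Lemma 1]. Unlike that inequality, it retains a surplus in $\|s_k\|^2$, which will absorb all error terms.

**Lemma 1.** For $k\ge1$ and $z\in\operatorname{dom}g$, we have

$$\|s_{k+1}\|\le\lambda_k\|d_k\|\le q_k:=\big(\theta_k+\tfrac12\big)\|s_k\| \tag{5}$$

and

$$\begin{aligned}\|x_{k+1}-z\|^2+\tfrac12\|s_{k+1}\|^2+2\lambda_k\big(F_k-F(z)\big)\le{}&(1+\rho\lambda_k)\|x_k-z\|^2+2\lambda_k\theta_k(F_{k-1}-F_k)\\&+\big(\tfrac38-\tfrac12\theta_k^2+2\rho\lambda_k\theta_k\big)\|s_k\|^2.\end{aligned} \tag{6}$$

*Proof.* Write $\lambda=\lambda_k$, $\theta=\theta_k$ and $p=\lambda d_k=\lambda y_k-\theta s_k$. By (4), $\|p\|\le q_k$.

Let $v_j:=-s_j/\lambda_{j-1}-\nabla f(x_{j-1})\in\partial g(x_j)$. Then $\lambda(v_k-v_{k+1})=p+s_{k+1}$. Monotonicity of $\partial g$ gives $\langle p+s_{k+1},s_{k+1}\rangle\le0$, and (5) follows.

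Next we add the inequality in A2 at $x=x_k$ to

$$g(z)\ge g(x_{k+1})+\langle v_{k+1},z-x_{k+1}\rangle,\qquad g(x_{k+1})\ge g(x_k)+\langle v_k,s_{k+1}\rangle .$$

After multiplication by $2\lambda$, we obtain

$$2\lambda\big(F(z)-F_k\big)\ge2\langle s_{k+1},x_k-z\rangle+2\langle p+s_{k+1},s_{k+1}\rangle-\rho\lambda\|x_k-z\|^2 .$$

Expand $\|x_{k+1}-z\|^2$, and use $-2\langle p,s_{k+1}\rangle-\|s_{k+1}\|^2\le\|p\|^2$ and $\|s_{k+1}\|\le\|p\|$. This shows that the left side of (6) is at most $(1+\rho\lambda)\|x_k-z\|^2+\frac32\|p\|^2$. Finally, (3) and (4) yield

$$\tfrac32\|p\|^2+2\theta\langle p,s_k\rangle=\tfrac32\lambda^2\|y_k\|^2-\tfrac12\theta^2\|s_k\|^2-\lambda\theta\langle y_k,s_k\rangle\le\big(\tfrac38-\tfrac12\theta^2+\rho\lambda\theta\big)\|s_k\|^2,$$

$$-2\theta\langle p,s_k\rangle\le2\lambda\theta(F_{k-1}-F_k)+\rho\lambda\theta\|s_k\|^2 .$$

Adding these two bounds proves (6). ∎

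We call $\mu>0$ *admissible* if $\rho\mu\le\frac14$. For such $\mu$ and $x\in\operatorname{dom}g$, we define the Moreau envelope and its gap by

$$E_\mu(x):=\min_{z\in H}\Big\{F(z)+\frac{\|z-x\|^2}{2\mu}\Big\},\qquad Q_\mu(x):=F(x)-E_\mu(x).$$

The minimized function is lower semicontinuous and strongly convex with modulus $m=1/\mu-\rho\ge3/(4\mu)$. Hence it has a unique minimizer $P_\mu(x)$. Clearly $F_*\le E_\mu\le F$, and $Q_\mu(x)\geq 0$ is nondecreasing in $\mu$.

**Lemma 2.** Let $\mu\le\mu'$ be admissible and $d\in\partial F(x)$. Then

$$Q_\mu(x)\le\tfrac23\mu\|d\|^2,\qquad Q_{\mu'}(x)-Q_\mu(x)\le\frac{8\mu'}{9\mu}(\mu'-\mu)\|d\|^2. \tag{7}$$

*Proof.* Let $r=\|x-P_\mu(x)\|$. Strong convexity and (3) give

$$\tfrac m2r^2\le Q_\mu(x)\le\|d\|r-\tfrac m2r^2 .$$

Thus $Q_\mu(x)\le\|d\|^2/(2m)\le\frac23\mu\|d\|^2$ and $r\le\frac43\mu\|d\|$. Now let $r'=\|x-P_{\mu'}(x)\|\le\frac43\mu'\|d\|$. Testing the minimum in $E_\mu(x)$ with $P_{\mu'}(x)$ gives

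$$E_\mu(x)-E_{\mu'}(x)\le \frac{(r')^2(\mu'-\mu)}{2\mu\mu'},$$

and the second claim follows. ∎

Our analysis rests on the merit function

$$V_k(\mu):=E_\mu(x_k)+\frac{\|s_k\|^2}{4\mu}+\frac{\lambda_k\theta_k}{\mu}Q_\mu(x_{k-1})\ \ge F_*,\qquad k\ge1 .$$

The next lemma shows that it decreases whenever $\mu$ dominates the current step-size, even if $\mu$ changes slowly. We fix $\eta:=1/200$.

**Lemma 3.** Let $\mu,\mu'$ be admissible and $k\ge1$.

(i) We have $V_{k+1}(\mu)\le V_k(\mu)+\dfrac{9\lambda_k}{2\mu^2}\|s_k\|^2$.

(ii) If $\mu\ge8\lambda_k$ and $|\mu'-\mu|\le\eta\lambda_k$, then $V_{k+1}(\mu')\le V_k(\mu)-\dfrac{q_k^2}{64\mu}$.

(iii) If $\mu\ge\min\{8\lambda_0,1/(4\rho)\}$, then $V_1(\mu)\le F_*+D_0$.

*Proof.* See Appendix A.1. ∎

The steps that are too long for part (ii) are collected in

$$I:=\{k\ge1:\ 32\rho\lambda_k>1\},\qquad \Gamma:=D_0+72\rho^2\sum_{k\in I}\lambda_k\|s_k\|^2\in[0,\infty].$$

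We can now state the main estimate. It says that a fixed fraction of the total step length is spent at iterations which obey the usual bound of a descent method.

**Theorem 1.** For any cap and every $N\ge0$, there is a set $J\subset\{0,\dots,N\}$ such that

$$\sum_{j\in J}\lambda_j\ge\frac1{3600}\sum_{k=0}^N\lambda_k,\qquad \sum_{j\in J}\lambda_j\|d_j\|^2\le665\,\Gamma. \tag{8}$$

In particular, with the absolute constant $C=2.4\cdot10^6$,

$$\min_{0\le k\le N}\|d_k\|^2\le\frac{C\,\Gamma}{\sum_{k=0}^N\lambda_k}. \tag{9}$$

*Proof.* We may assume $\Gamma<\infty$. Put $T_k:=\sum_{i<k}\lambda_i$. For $0\le k\le N+1$, define

$$\hat\mu_k:=\max_{0\le j\le N}\big(9\lambda_j-\eta|T_j-T_k|\big),\qquad \mu_k:=\min\Big\{\hat\mu_k,\frac1{4\rho}\Big\}.$$

Then $|\hat\mu_k-\hat\mu_l|\le\eta|T_k-T_l|$. For $0\le k\le N$, we have $\hat\mu_k\ge9\lambda_k$ and $\hat\mu_{k+1}\ge8\lambda_k$. We choose

$$J:=\{0\le j\le N:\ \hat\mu_j=9\lambda_j\}.$$

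*Step 1: covering.* Given $0\le k\le N$, let $j$ attain the maximum in $\hat\mu_k$. Then $\hat\mu_j\le\hat\mu_k+\eta|T_j-T_k|=9\lambda_j$, so $j\in J$. Moreover, $\hat\mu_k\ge9\lambda_k$ gives $|T_j-T_k|\le1800(\lambda_j-\lambda_k)$. Therefore

$$[T_k,T_{k+1}]\subset[T_j-1800\lambda_j,\ T_j+1800\lambda_j].$$

The intervals on the right, with $j\in J$, thus cover $[0,T_{N+1}]$. This proves the first inequality in (8).

*Step 2: dissipation.* Let $1\le k\le N$. If $k\notin I$, then $\mu_k\ge8\lambda_k$ and $|\mu_{k+1}-\mu_k|\le\eta\lambda_k$, so Lemma 3(ii) applies. If $k\in I$, then $\mu_k=\mu_{k+1}=1/(4\rho)$, and Lemma 3(i) bounds the increase of the merit function by $72\rho^2\lambda_k\|s_k\|^2$. Lemma 3(iii) applies to $\mu_1$. Summing these estimates and using $V_{N+1}(\mu_{N+1})\ge F_*$, we obtain

$$\sum_{1\le k\le N,\ k\notin I}\frac{q_k^2}{\mu_k}\le64\,\Gamma. \tag{10}$$

*Step 3: the residuals on $J$.* For $j\in J\setminus I$ with $j\ge1$, we have $\mu_j\le9\lambda_j$. By (5), $\lambda_j\|d_j\|^2\le9q_j^2/\mu_j$. By (10), these indices contribute at most $576\,\Gamma$. For $j\in I$, (4) and (5) give

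$$\lambda_j\|d_j\|^2\le\frac{25\|s_j\|^2}{4\lambda_j}\le6400\rho^2\lambda_j\|s_j\|^2 .$$

These indices contribute at most $89(\Gamma-D_0)$. The index $j=0$ contributes at most $D_0$. This proves the second inequality in (8), and (9) follows. ∎

It remains to bound $\Gamma$. We use the following constants, none of which involves a Lipschitz or Hölder constant of $\nabla f$.

| Cap | $\bar\Gamma$ | $\mu_*$ | $\underline\Lambda$ |
|---|---|---|---|
| C1 | $D_0\le3\Delta_0$ | $8\Lambda$ | $\Lambda$ |
| C2 | $D_0+4608\rho^3a^2$ | $1/(4\rho)$ | $a\sqrt{\rho/(65\bar\Gamma)}$ |

**Lemma 4.** Under C1 or C2, we have

$$\Gamma\le\bar\Gamma,\qquad \sum_{k\ge1}\|s_k\|^2\le260\mu_*\bar\Gamma,\qquad \Lambda_k\ge\underline\Lambda\quad(k\ge1).$$

Moreover, all iterates lie in

$$\mathcal K:=\Big\{x\in\operatorname{dom}g:\ \operatorname{dist}\big(x,[F\le F_*+\bar\Gamma]\big)\le\sqrt{2\mu_*\bar\Gamma}\Big\}.$$

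*Proof.* Under C1, the set $I$ is empty, so $\Gamma=D_0$. Under C2, every $k\in I$ satisfies $\sqrt{S_k}<32\rho a$. Since $\|s_k\|^2\le2\sqrt{S_k}\,(\sqrt{S_k}-\sqrt{S_{k-1}})$, with $S_0=0$, we get

$$\sum_{k\in I}\lambda_k\|s_k\|^2\le64\rho a^2,\qquad \sum_{k\in I}\|s_k\|^2\le(32\rho a)^2\le4\mu_*\bar\Gamma .$$

Thus $\Gamma\le\bar\Gamma$ in both cases.

Now apply Lemma 3 with $\mu=\mu'=\mu_*$, using part (i) on $I$ and part (ii) elsewhere. As $q_j\ge\|s_j\|/2$, this gives

$$V_k(\mu_*)+\frac1{256\mu_*}\sum_{1\le j<k,\ j\notin I}\|s_j\|^2\le F_*+\bar\Gamma\qquad(k\ge1).$$

The bound on $\sum_k\|s_k\|^2$ follows, and with it the bound on $\Lambda_k$. We also get $E_{\mu_*}(x_k)\le F_*+\bar\Gamma$. Hence $P_{\mu_*}(x_k)$ belongs to $[F\le F_*+\bar\Gamma]$ and lies within distance $\sqrt{2\mu_*\bar\Gamma}$ of $x_k$. Finally, $x_0$ itself belongs to this sublevel set. ∎

If $F$ is coercive, then $\mathcal K$ is bounded. In that case A3 provides a constant $L>0$, depending only on $f$ and $\mathcal K$, such that

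$$\|y_k\|\le L\|s_k\|^\nu\qquad\text{for all }k\ge1. \tag{11}$$

**Theorem 2 (Convergence and worst-case complexity).** Suppose that A1–A3 hold and that the cap is C1 or C2.

(i) We have $\liminf_{k\to\infty}\|d_k\|=0$.

(ii) Suppose that (11) holds. For $\varepsilon>0$, set
$$\lambda_\varepsilon:=\min\Big\{\underline\Lambda,\ \frac{(\varepsilon/4)^{(1-\nu)/\nu}}{2L^{1/\nu}}\Big\}.$$
Then $\|d_k\|\le\varepsilon$ for some
$$k\le2+2\log_2^+\frac{\lambda_\varepsilon}{\lambda_0}+\frac{C\,\bar\Gamma}{\lambda_\varepsilon\,\varepsilon^2}.$$

(iii) If $F$ is coercive and $\nu=1$, then $\inf_k\lambda_k>0$ and $\sum_k\|d_k\|^2<\infty$. If, in addition, $\nabla f$ is weak-to-strong sequentially continuous, then every weak sequential cluster point of the iterates is stationary.

*Proof.* We start with (ii). Suppose that $\|d_k\|>\varepsilon$ for $0\le k\le N$, and let $1\le k\le N$.

If $\|y_k\|\le\varepsilon/4$, then $\|s_k\|/\lambda_{k-1}>3\varepsilon/4$, and hence $\|s_k\|/(2\|y_k\|)>\frac32\lambda_{k-1}$. If $\|y_k\|>\varepsilon/4$, then (11) gives

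$$\frac{\|s_k\|}{2\|y_k\|}\ge\frac{\|y_k\|^{(1-\nu)/\nu}}{2L^{1/\nu}}\ge\lambda_\varepsilon .$$

In both cases,

$$\lambda_k\ge\min\Big\{\lambda_\varepsilon,\ \tfrac32\lambda_{k-1},\ \sqrt{1+\theta_{k-1}}\,\lambda_{k-1}\Big\}.$$

Thus $\lambda_{k-1}\ge\lambda_\varepsilon$ implies $\lambda_k\ge\lambda_\varepsilon$, while $\lambda_k<\lambda_\varepsilon$ implies $\theta_k\ge1$. By induction,

$$\lambda_k\ge\min\{\lambda_\varepsilon,\,2^{(k-1)/2}\lambda_0\}\qquad(1\le k\le N).$$

So $\lambda_k\ge\lambda_\varepsilon$ for $k_0\le k\le N$, where $k_0:=1+\lceil2\log_2^+(\lambda_\varepsilon/\lambda_0)\rceil$. Now (9) yields $(N-k_0+1)\lambda_\varepsilon\varepsilon^2\le C\bar\Gamma$, which proves (ii).

(i) If $d_k=0$, then $s_{k+1}=0$ and all later residuals vanish. It therefore suffices to show $\inf_k\|d_k\|=0$. If $\sum_k\lambda_k=\infty$, this follows from (9).

Suppose that $\sum_k\lambda_k<\infty$, and set $U_k:=\|x_k-x_0\|^2+2\lambda_k\theta_k(F_{k-1}-F_*)$. By (4) and (6) with $z=x_0$,

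$$U_{k+1}\le(1+\rho\lambda_k)U_k+2\lambda_k(F_0-F_*)+(1+4\rho\lambda_k)\|s_k\|^2 .$$

The last two terms are summable by Lemma 4, so $U_k$ is bounded. Hence the iterates are bounded, (11) holds for some $L$, and (ii) applies.

(iii) By induction, $\lambda_k\ge\min\{\lambda_0,\underline\Lambda,1/(2L)\}$. By (5), $\|d_k\|\le5\|s_k\|/(2\lambda_k)$, and Lemma 4 gives square summability.

For the last claim we argue as in [2, Sect. 3.1]. If $x_{k_i}\rightharpoonup\bar x$, then $d_{k_i}-\nabla f(x_{k_i})\in\partial g(x_{k_i})$ converges strongly to $-\nabla f(\bar x)$. The graph of $\partial g$ is sequentially closed in the weak-strong topology [3], so $\bar x$ is stationary. ∎

**Remark 2.** For small $\varepsilon$ and $\nu<1$, the bound in (ii) is of order $L^{1/\nu}\bar\Gamma\varepsilon^{-(1+\nu)/\nu}$. For $\nu=1$ and C1 with $\Lambda=1/(32\rho)$, it is of order $\max\{L,\rho\}\Delta_0\varepsilon^{-2}$, as for the proximal gradient method with a tuned step-size. Algorithm 1 uses neither $L$ nor $\nu$, and under C2 it does not use $\rho$ either. We have not tried to optimize $C$.

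### 3.2 Convex case

For $\rho=0$, the set $I$ is empty. Theorem 1 then applies to the unmodified method, with $\Gamma=2\Delta_0$. Applying it from a well-chosen index gives a faster rate for the gradient mapping $G_k:=(x_k-x_{k+1})/\lambda_k$. See [13] for related non-ergodic results for a different rule.

**Theorem 3.** Suppose that A1–A2 hold with $\rho=0$, that $x^*$ minimizes $F$, and that the cap is C0. Set

$$R^2:=\|x_1-x^*\|^2+\tfrac12\|s_1\|^2+2\lambda_1\theta_1(F_0-F_*).$$

Then, for every $n\ge1$,

$$\min_{1\le k\le2n}\|G_k\|^2\le\frac{48\,C R^2}{\big(\sum_{k=1}^n\lambda_k\big)\big(\sum_{k=n}^{2n}\lambda_k\big)} .$$

If A3 holds with $\nu=1$, then $\min_{k\le2n}\|G_k\|=O(1/n)$.

*Proof.* Put $b_k:=\lambda_k(1+\theta_k)-\lambda_{k+1}\theta_{k+1}$ for $1\le k<n$, and $b_n:=\lambda_n(1+\theta_n)$. By (4), $0\le b_k\le3\lambda_k$. Also $\sum_{k=1}^n b_k\ge\sum_{k=1}^n\lambda_k$. Summing (6) with $z=x^*$ gives

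$$\|x_{n+1}-x^*\|^2+2\sum_{k=1}^nb_k(F_k-F_*)+\frac18\sum_{k=1}^{n+1}\|s_k\|^2\le R^2. \tag{12}$$

It follows that

$$\sum_{k=1}^n b_k\big(F_k-F_*+\lambda_k\|G_k\|^2\big)\le24R^2 .$$

Hence some $j\in\{1,\dots,n\}$ satisfies

$$F_j-F_*+\lambda_j\|G_j\|^2\le \frac{24R^2}{\sum_{k=1}^n\lambda_k}.$$

The iterates from $x_j$ onward form a run of Algorithm 1 with input $(x_j,\lambda_j,\theta_j)$. Its residuals are $G_j,d_{j+1},d_{j+2},\dots$, and $\|G_k\|\le\|d_k\|$ by (5). Applying (9) to this run proves the estimate.

By (12), the iterates are bounded. Under A3 with $\nu=1$, we therefore have $\lambda_k\ge\min\{\lambda_0,1/(2L)\}$ for some $L$, which gives the rate. ∎

### 3.3 Convergence under the Kurdyka–Łojasiewicz condition

**Definition 1.** The function $F$ satisfies the *KL condition* at $\bar x\in\operatorname{dom}g$ if there are $\delta>0$ and a continuous concave function $\varphi:[0,\delta)\to[0,\infty)$ with the following properties. We have $\varphi(0)=0$, the function $\varphi$ is $C^1$ with $\varphi'>0$ on $(0,\delta)$, and

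$$\varphi'\big(F(x)-F(\bar x)\big)\|d\|\ge1$$

whenever $d\in\partial F(x)$, $\|x-\bar x\|<\delta$ and $0<F(x)-F(\bar x)<\delta$.

In finite dimensions, proper lower semicontinuous semialgebraic functions have this property at every point of their domain; see [1, 4].

**Theorem 4.** Suppose that A1–A3 hold with $\nu=1$, that $F$ is coercive, and that the cap is C1. Let $\bar x$ be a strong cluster point of the iterates at which $F$ satisfies the KL condition. Then $\sum_k\|s_k\|<\infty$, the iterates converge strongly to $\bar x$, and $\bar x$ is stationary. If $\varphi$ is a multiple of the square root, the convergence is R-linear.

*Proof.* See Appendix A.2. ∎

### 3.4 On relaxing global weak convexity

For a constant cap, only the negative curvature near one sublevel set matters.

**Corollary 1.** Suppose that A1 holds, that $f$ is continuously Fréchet differentiable, and that $\lambda_0\le\Lambda$. Let $\mathcal B$ be a closed ball whose interior contains every point within distance $7\sqrt{\Lambda\Delta_0}$ of $[F\le F_*+3\Delta_0]$. Assume that the inequality in A2 holds on $\mathcal B\cap\operatorname{dom}g$ with $32\rho\Lambda\le1$.

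Then the iterates with cap $\Lambda$ stay in $\mathcal B$. Theorems 1, 2 and 4 remain valid for them without the global inequality in A2.

*Proof.* Add the indicator function of $\mathcal B$ to $g$. The modified problem satisfies A1–A2 and has the same infimum. Since $\|s_1\|\le\sqrt{\Lambda\Delta_0}$, it has the same first iterate and the same $\Delta_0$.

By Lemma 4, its iterates lie within distance $\sqrt{48\Lambda\Delta_0}$ of $[F\le F_*+3\Delta_0]$, and thus in the interior of $\mathcal B$. The added constraint is therefore inactive in every proximal subproblem. These subproblems are convex, so the two runs coincide. ∎

## 4 On the necessity of the cap

In this section $g=0$. The first example is weakly convex, coercive and semialgebraic. It satisfies all hypotheses of Theorem 4 except the cap.

**Theorem 5.** There exist an even coercive polynomial $f:\mathbb R\to\mathbb R$ of degree $22$ and a nonempty open set of pairs $(x_0,\lambda_0)$ with the following property. For every $\theta_0\in[0,\infty]$, the iterates of (1)–(2) converge to a cycle of period ten on which $|f'|\ge1$.

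*Proof. Step 1: the step-sizes.* For $\theta\ge0$, let

$$\tau_0=\theta,\qquad \tau_j=\sqrt{1+\tau_{j-1}},\qquad \ell_j(\theta)=\tau_1\cdots\tau_j\qquad(1\le j\le 4).$$

The functions $\ell_j$ are increasing. Direct evaluation at both endpoints shows that, on $[0.24,0.25]$,

$$1.11<\ell_1<1.12,\quad1.61<\ell_2<1.63,\quad2.53<\ell_3<2.55,\quad4.06<\ell_4<4.09 .$$

Hence there is $\theta_*\in(0.24,0.25)$ with $\theta_*\ell_4(\theta_*)=1$. From now on, $\ell_j$ without an argument means $\ell_j(\theta_*)$. Put $b:=\ell_4/2-1\in(1.03,1.045)$, and define

$$\xi_0:=-\tfrac12(b+\ell_1+\ell_2+\ell_3+\ell_4),\qquad\xi_1:=\xi_0+b,\qquad\xi_{j+1}:=\xi_j+\ell_j\quad(1\le j\le4).$$

Then $\xi_5=-\xi_0$, $1.09<\xi_4<1.15$, and $\xi_0<\xi_1<\xi_2<\xi_3<-1.38$. So the ten points $\pm\xi_0,\dots,\pm\xi_4$ are distinct.

*Step 2: the polynomial.* We prescribe

$$f'(\xi_0)=-b,\qquad f'(\xi_j)=-1\quad(1\le j\le4),$$

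$$f''(\xi_0)=f''(\xi_4)=\tfrac12,\qquad f''(\xi_1)=1/\ell_1,\qquad f''(\xi_2)=f''(\xi_3)=0,$$

together with $f'(-\xi_j)=-f'(\xi_j)$ and $f''(-\xi_j)=f''(\xi_j)$. The Hermite interpolant of these data for $f'$ has degree at most $19$, and it is odd by uniqueness. We add $x\prod_{j=0}^4(x^2-\xi_j^2)^2$ to it and integrate. The result is an even polynomial $f$ of degree $22$ with positive leading coefficient and the prescribed derivatives.

*Step 3: the cycle.* Suppose that $(x_k,\lambda_k,\theta_k)=(\xi_0,1,\theta_*)$. Then $x_{k+1}=\xi_1$, where the second bound in (2) equals $b/(2(b-1))>10$. At $\xi_2,\xi_3,\xi_4$, this bound is infinite. So the growth bound is strictly active four times, and

$$(x_{k+j},\lambda_{k+j})=(\xi_j,\ell_j)\quad(1\le j\le4),\qquad x_{k+5}=-\xi_0 .$$

The secant slope of $f'$ between $\xi_4$ and $\xi_5$ is $(b+1)/\ell_4=\frac12$. The second bound in (2) thus equals $1$ and is strictly active. Hence

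$$(x_{k+5},\lambda_{k+5},\theta_{k+5})=(-\xi_0,1,\theta_*).$$

Since $f$ is even, the orbit has period ten.

*Step 4: stability.* Let $\Phi$ map a state $(x,\lambda,\theta)$ to the state five iterations later, with the sign of the first component reversed. All minima in Step 3 are strict, so $\Phi$ is smooth near its fixed point $(\xi_0,1,\theta_*)$. Write $\Phi=(x^+,\lambda^+,\theta^+)$. Near the fixed point, the four intermediate step-sizes are $\lambda\ell_j(\theta)$, which do not depend on $x$. At the fixed point, we have the following.

- The secant slope $(f'(u)-f'(v))/(u-v)$ has zero gradient at $(u,v)=(\xi_5,\xi_4)$, because $f''(\xi_4)=f''(\xi_5)=\frac12$ equals that slope. Hence $\nabla\lambda^+=0$.
- Since $\theta^+=\lambda^+/(\lambda\ell_4(\theta))$, we have $\partial_x\theta^+=0$ and $\partial_\theta\theta^+=-\theta_*\ell_4'(\theta_*)/\ell_4$.
- Since $1-\ell_1f''(\xi_1)=0$, we have $\partial_xx^+=0$.

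In the order $(\lambda,\theta,x)$, the Jacobian is therefore triangular. Its eigenvalues are $0$, $0$ and $-\theta_*\ell_4'(\theta_*)/\ell_4$. For $j\ge1$ we have $\tau_j\ge1$ and $0<\tau_j'\le2^{-j}$, so $\ell_4'/\ell_4=\sum_{j=1}^4\tau_j'/\tau_j<1$. The spectral radius is below $1/4$, and the fixed point is attracting.

Finally, let $(x_0,\lambda_0)$ be close to $(-\xi_4,\ell_4)$. The second bound in (2) is then active at $k=1$, whatever $\theta_0$ is. Consequently, $(x_1,\lambda_1,\theta_1)$ is close to $(\xi_0,1,\theta_*)$, and the claim follows. ∎

The second example shows that the constant $1/32$ in C1 cannot be replaced by $2$.

**Proposition 1.** Let $\rho>0$ and $\Lambda\ge2/\rho$. There is a coercive, $\rho$-weakly convex function $f\in C^\infty(\mathbb R^2)$ on which Algorithm 1 with $\Lambda_k=\lambda_0=\Lambda$ has a nonstationary cycle of period $13$.

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. Put $\alpha=2\pi/13$, $\omega=e^{i\alpha}$ and $c=\rho+(1-\omega)/\Lambda$. Since $\rho\Lambda>2\cos\alpha$, we have

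$$\tan|\arg c|=\frac{\sin\alpha}{\rho\Lambda+1-\cos\alpha}<\frac{\sin\alpha}{1+\cos\alpha}=\tan\frac\alpha2 .$$

Hence the affine functions $h_j(x):=\langle c\,\omega^j,x-\omega^j\rangle$, $0\le j\le12$, satisfy

$$h_j(\omega^n)=|c|\big(\cos((n-j)\alpha-\arg c)-\cos(\arg c)\big)<0\qquad(0\le n\le 12,\ n\ne j).$$

So $\max_jh_j$ coincides with $h_n$ near $\omega^n$. Convolve this maximum with a radial mollifier of small support. Then add a smooth convex function that vanishes for $|x|\le2$ and grows superquadratically. The resulting function $h$ is smooth and convex, with $\nabla h(\omega^n)=c\,\omega^n$.

The function $f:=h-\frac\rho2|\cdot|^2$ is coercive and $\rho$-weakly convex, and $\nabla f(\omega^n)=(\omega^n-\omega^{n+1})/\Lambda$. Start at $x_0=1$. Along the polygon,

$$\frac{\|s_k\|}{2\|y_k\|}=\frac{\Lambda}{4\sin(\pi/13)}>\Lambda .$$

By induction, $\lambda_k=\Lambda$ and $x_k=\omega^k$ for all $k$. ∎

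## 5 Application to model problems

We consider variants of two test problems from [10]. Neither has a globally Lipschitz gradient.

### 5.1 Cubic model problem

Let $A$ be a symmetric, possibly indefinite matrix, let $M>0$, and set

$$f(x)=\langle b,x\rangle+\tfrac12\langle Ax,x\rangle+\tfrac M6\|x\|^3 .$$

The cubic term is convex, so A2 holds with $\rho=\max\{0,-\lambda_{\min}(A)\}$. The function is coercive, semialgebraic and $C^2$. Hence Theorem 2 applies with C1 or C2, and Theorem 4 applies with C1. The admissible constant cap does not depend on $M$ or on the positive eigenvalues of $A$.

### 5.2 Matrix factorization

Let $W$ be the matrix obtained by stacking $U$ and $V$. With the usual balancing term,

$$f(U,V)=\tfrac12\|UV^\top-A\|_F^2+\tfrac18\|U^\top U-V^\top V\|_F^2=\tfrac18\|W^\top W\|_F^2-\langle A,UV^\top\rangle+\tfrac12\|A\|_F^2 .$$

The quartic term is a multiple of the fourth power of the Schatten 4-norm. Thus $f$ is a coercive polynomial satisfying A2 with $\rho=\|A\|_2$. Let $g$ be zero, an $\ell^1$ penalty, or the indicator function of the nonnegative orthant. By Theorem 4, the iterates with $\lambda_0\le\Lambda\le1/(32\|A\|_2)$ converge to a stationary point from every $x_0\in\operatorname{dom}g$.

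## Conclusion

The rule of Malitsky and Mishchenko can fail from an open set of initial data, even on a coercive polynomial. On weakly convex problems, a cap determined by the negative curvature alone repairs it, and a self-tuning cap does so without any problem data. The resulting methods use no function values, keep the geometric growth of the step-sizes, and attain complexity $O(\varepsilon^{-2})$ under local Lipschitz continuity.

The critical value of $\rho\Lambda$ lies in $[1/32,2]$, and we have not determined it exactly. Convergence of the whole sequence under C2, and the extension to the larger step-sizes of [9, 11], also remain open.

## Appendix

### A.1 Proof of Lemma 3

Write

$$\lambda=\lambda_k,\quad \theta=\theta_k,\quad t=\lambda/\mu,\quad \sigma=\|s_k\|,\quad z=P_\mu(x_k),\quad r=\|x_k-z\|,$$

and define

$$B_0:=r^2+\tfrac12\sigma^2+2\lambda\theta Q_\mu(x_{k-1}),\qquad B:=\|x_{k+1}-z\|^2+\tfrac12\|s_{k+1}\|^2+2\lambda(1+\theta)Q_\mu(x_k).$$

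Then $V_k(\mu)=F(z)+B_0/(2\mu)$. Testing the minimum in $E_{\mu'}(x_{k+1})$ with $z$ and using (4), we get

$$V_{k+1}(\mu')\le F(z)+\frac{B+2\lambda(1+\theta)\big(Q_{\mu'}(x_k)-Q_\mu(x_k)\big)}{2\mu'}. \tag{13}$$

By definition, $F_k-F(z)=Q_\mu(x_k)+r^2/(2\mu)$. Testing the minimum in $E_\mu(x_{k-1})$ with $z$ gives

$$F_{k-1}-F_k\le Q_\mu(x_{k-1})-Q_\mu(x_k)+\frac{\sigma^2+2r\sigma}{2\mu}.$$

We insert both relations into (6) and use $\rho\lambda\le t/4$. This yields

$$B-B_0\le-\tfrac34tr^2+2t\theta r\sigma-\big(\tfrac18+\tfrac12\theta^2-\tfrac32t\theta\big)\sigma^2. \tag{14}$$

(i) We have $2t\theta r\sigma\le\frac34tr^2+\frac43t\theta^2\sigma^2$ and $\theta\le2$. Thus (14) gives $B-B_0\le9t\sigma^2$. Now use (13) with $\mu'=\mu$.

(ii) Here $t\le\frac18$, so $2t\theta r\sigma\le\frac12tr^2+\frac14\theta^2\sigma^2$. Moreover,

$$\tfrac18+\tfrac14\theta^2-\tfrac3{16}\theta-\tfrac1{16}\big(\theta+\tfrac12\big)^2=\tfrac1{16}\big(3\theta^2-4\theta+\tfrac74\big)>0 .$$

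Hence (14) implies

$$B-B_0\le-\tfrac14tr^2-\tfrac1{16}q_k^2. \tag{15}$$

We claim that

$$2\mu\big(V_{k+1}(\mu')-F(z)\big)\le B+\eta\,\big(3tr^2+6q_k^2\big). \tag{16}$$

Suppose first that $\mu'\ge\mu$. Then $\mu'/\mu\le9/8$, and (7) gives $Q_{\mu'}(x_k)-Q_\mu(x_k)\le\eta\lambda\|d_k\|^2$. By (13) and (5), the left side of (16) is at most $B+6\eta q_k^2$.

Suppose next that $\mu'<\mu$. Then $Q_{\mu'}\le Q_\mu$, so the left side of (16) is at most $(\mu/\mu')B$. We have $\mu/\mu'-1\le\frac98\eta t$, and (5) and (7) give

$$B\le2r^2+\tfrac52q_k^2+\frac{4q_k^2}{t}.$$

Therefore

$$\Big(\frac{\mu}{\mu'}-1\Big)B\le\eta\Big(\tfrac94tr^2+\tfrac98\big(\tfrac5{16}+4\big)q_k^2\Big)\le\eta\,\big(3tr^2+6q_k^2\big).$$

This proves (16). Since $3\eta<\frac14$ and $6\eta<\frac1{32}$, combining (15) and (16) gives

$$2\mu\big(V_{k+1}(\mu')-V_k(\mu)\big)\le-\frac{q_k^2}{32}.$$

(iii) We have

$$E_\mu(x_1)\le F_0+\frac{\|s_1\|^2}{2\mu},\qquad Q_\mu(x_0)\le F_0-F_*,\qquad \lambda_1\theta_1\le3\lambda_0 .$$

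Thus $V_1(\mu)-F_*\le(1+3\lambda_0/\mu)\Delta_0$. The claim follows from $\lambda_0/\mu\le\frac18+4\rho\lambda_0$. ∎

### A.2 Proof of Theorem 4

We adapt the argument of [1] to the merit function $V_k:=V_k(8\Lambda)$. The constants $c_i>0$ below do not depend on $k$.

By Theorem 2(iii), the step-sizes are bounded away from zero. Lemma 3(ii), (5) and (7) then give

$$V_k-V_{k+1}\ge c_0\|s_k\|^2,\qquad\|d_k\|\le c_1\|s_k\|,\qquad V_{k+1}-c_2\|s_k\|^2\le F_k\le V_k+c_2\|s_k\|^2. \tag{17}$$

For the lower bound on $F_k$, test the minimum in $E_{8\Lambda}(x_{k+1})$ with $x_k$.

Hence $s_k\to0$, $d_k\to0$, and $V_k$ and $F_k$ have a common limit. Along a subsequence converging to $\bar x$, lower semicontinuity and (3) show that this limit is $F(\bar x)$. Closedness of the graph of $\partial g$ shows that $\bar x$ is stationary.

Put $e_k:=V_k-F(\bar x)$, which decreases to zero. If some $e_k$ vanishes, the iterates are eventually constant by (17), and we are done. Otherwise, consider the concave function

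$$\chi(e):=2\varphi(e/2)+\sqrt e .$$

Let $k$ be large and $\|x_k-\bar x\|<\delta$. There are two cases.

- If $e_{k+1}\le2c_2\|s_k\|^2$, then $\chi'(e_{k+1})\|s_k\|\ge1/(2\sqrt{2c_2})$.
- Otherwise, (17) gives $F_k-F(\bar x)>e_{k+1}/2>0$. By concavity and the KL condition,
$$\chi'(e_{k+1})\ge\varphi'\big(F_k-F(\bar x)\big)\ge\frac1{c_1\|s_k\|}.$$

In both cases, $s_k\ne0$ and

$$\chi'(e_{k+1})\|s_k\|\ge c_3. \tag{18}$$

By concavity and (17),

$$\chi(e_{k+1})-\chi(e_{k+2})\ge c_4\,\frac{\|s_{k+1}\|^2}{\|s_k\|},$$

and therefore

$$2\|s_{k+1}\|\le\|s_k\|+c_4^{-1}\big(\chi(e_{k+1})-\chi(e_{k+2})\big).$$

Choose a large $n$ with $\|x_n-\bar x\|+\|s_n\|+c_4^{-1}\chi(e_{n+1})<\delta$. Summing the last inequality shows, by induction, that all later iterates stay within distance $\delta$ of $\bar x$ and that

$$\sum_{k\ge n}\|s_{k+1}\|\le\|s_n\|+c_4^{-1}\chi(e_{n+1}).$$

Thus the iterates have finite length and converge to $\bar x$.

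If $\varphi$ is a multiple of the square root, then so is $\chi$. In this case, (17) and (18) give $e_{k+1}\le c_5(e_k-e_{k+1})$ for large $k$. So $e_k$ decays geometrically. The same holds for $\|s_k\|\le\sqrt{e_k/c_0}$, and hence for $\|x_k-\bar x\|$. ∎
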